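\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newcommand{\QCSP}{\mathrm{QCSP}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\idPol}{\mathrm{id\mbox{-}Pol}}
\newcommand{\cA}{\mathcal{A}}

\title{From paths to girth five: partially reflexive graphs,\\ the PGP and quantified constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carvalho, Madelaine and Martin determined which partially reflexive paths have idempotent polymorphisms with the polynomially generated powers property (PGP), and which have the exponentially generated powers property (EGP). We solve this problem for all partially reflexive graphs of girth at least five, both for the idempotent polymorphisms and for all polymorphisms. The two borders differ, and each is an explicit condition on walks.

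In every EGP case the quantified constraint satisfaction problem (QCSP) is Pspace-complete. With constants, this extends the trichotomy for paths. Without constants, the QCSP of a connected graph of girth at least five is in NL or is Pspace-complete. Even for trees and cycles, the hard side was previously known in general only to be NP-hard.

Finally, the bound on the girth is optimal. In the presence of constants, triangle-free graphs reproduce the complexity and the PGP or EGP of every finite structure.
\end{abstract}

\section{Introduction}

For a finite structure $\cA$, the problem $\QCSP(\cA)$ asks whether $\cA$ satisfies a given sentence built from atoms by $\wedge$, $\exists$ and $\forall$. We write $\QCSP_c(\cA)$ when the sentence may name elements of $\cA$, and $\CSP_c(\cA)$ when, in addition, $\forall$ is forbidden. Chen \cite{Chen11} related these problems to the clone $\Pol(\cA)$ of polymorphisms and to its idempotent part $\idPol(\cA)$. A clone on $A$ has the \emph{PGP} if $A^m$ has a generating set of size polynomial in $m$. It has the \emph{EGP} if every generating set has size $\Omega(b^m)$, for some $b>1$.

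Carvalho, Madelaine and Martin \cite[Theorem 1]{CMM} proved that the idempotent polymorphisms of a partially reflexive path have the PGP if the path is quasi-loop-connected, and the EGP otherwise. They also showed that $\QCSP_c$ of such a path is in NL, NP-complete or Pspace-complete \cite[Theorem 3]{CMM}.

Zhuk \cite{Zhuk19} has since shown that every finite algebra has the PGP or the EGP. His criterion for idempotent algebras is a condition on all the operations, so the task of placing a given graph on one side of the gap remains. The PGP puts $\QCSP_c$ in NP \cite{CMMZ}. Chen \cite{Chen12} conjectured that the EGP makes it Pspace-complete, but Zhuk and Martin \cite{ZM} found structures with the EGP for which it is in P or is coNP-complete. In general a QCSP is Pspace-complete or lies in $\Pi_2^{\mathrm P}$ \cite{Zhuk24}.

For graphs with loops the closest results concern forests \cite{Martin} and cycles \cite{MM13}, without constants. They separate NL from NP-hard, with Pspace-completeness established for the hard paths. The problem $\CSP_c$ is classified for pseudoforests in \cite{FHJKN}.

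\section*{Principal contributions}

Graphs are finite and undirected and may have loops, which do not count towards the girth. We need slightly less than girth five. Call a graph \emph{admissible} if it has no $4$-cycle and no triangle through a looped vertex. A tree is \emph{loop-connected} if its looped vertices form a non-empty subtree.

Let $H$ be connected and non-bipartite, with at least two vertices. We use three parameters.
\begin{itemize}
\item $\gamma$ is the least $k$ such that any two vertices, equal or not, are joined by a walk of length exactly $k$. We put $r=\lfloor\gamma/2\rfloor$.
\item $\mu$ is the least integer such that every vertex lies on a closed walk of length $2\mu+1$.
\item Repeatedly delete a vertex $v$ that has exactly one neighbour $u\ne v$, provided that $u$ is looped if $v$ is. What remains is the \emph{trunk} $H_0$. It is a single vertex precisely when $H$ is a loop-connected tree, and then we put $\lambda=\infty$. Otherwise $\lambda$ is the largest distance from a vertex to $H_0$.
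\end{itemize}
A walk is \emph{grounded} if all its vertices, except possibly the last $\mu$, are looped.

\begin{definition}
$H$ is \emph{quasi-loop-connected} if it has looped vertices $c,c'$, equal or adjacent, and equal if $\gamma$ is even, such that every vertex is the end of a grounded walk of length $r$ from $c$ or $c'$. We call $\{c,c'\}$ a \emph{centre}.
\end{definition}

For trees this is the notion of \cite{Martin,CMM}; see Remark~\ref{rem:trees}. All the conditions above can be tested in polynomial time.

\subsection*{Complexity to algebra: two gaps for girth five}

\begin{theorem}\label{thm:gap}
Let $H$ be an admissible graph. If $H$ is disconnected or bipartite, then $\Pol(H)$ and $\idPol(H)$ have the PGP. Otherwise, provided that $|H|\geq2$, the following hold.
\begin{enumerate}[(i)]
\item $\Pol(H)$ has the PGP if $H$ is quasi-loop-connected, and the EGP if it is not.
\item $\idPol(H)$ has the PGP if $H$ is quasi-loop-connected and $\gamma\le2\lambda$, and the EGP in all other cases.
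\end{enumerate}
\end{theorem}

\subsection*{Back to complexity}

\begin{theorem}\label{thm:complexity}
Let $H$ be admissible, connected and non-bipartite, with $|H|\ge2$.
\begin{enumerate}[(i)]
\item $\QCSP(H)$ is in NL if $H$ is quasi-loop-connected, and is Pspace-complete if it is not.
\item $\QCSP_c(H)$ is in NL if $H$ is a loop-connected tree. It is NP-complete if $H$ is any other quasi-loop-connected graph with $\gamma\le2\lambda$. It is Pspace-complete in all remaining cases.
\end{enumerate}
\end{theorem}

Loopless bipartite graphs have their QCSP in logarithmic space \cite{MM06}. So the dichotomy between NL and Pspace-complete covers all connected admissible graphs. For disconnected or bipartite $H$, the problems $\QCSP_c(H)$ and $\CSP_c(H)$ are equivalent by Lemma~\ref{lem:switch}. Thus Chen's conjecture is true for admissible graphs.

The inequality $\gamma\le2\lambda$ holds for every quasi-loop-connected path, but already fails for a tree on four vertices. The claw with two looped leaves is quasi-loop-connected, with $\gamma=4$ and $\lambda=1$. Adding constants takes its QCSP from NL to Pspace-complete, a jump that no path exhibits.

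\subsection*{The limit of the classification}

\begin{theorem}\label{thm:four}
For every finite structure $\cA$ of finite signature with $|A|\ge2$, there is a connected triangle-free graph $H$ such that $\QCSP_c(H)$ and $\QCSP_c(\cA)$ are polynomial-time equivalent, and $\idPol(H)$ has the PGP if and only if $\idPol(\cA)$ does.
\end{theorem}

By \cite{ZM}, some graphs of girth four therefore have a coNP-complete $\QCSP_c$, and others have the EGP and a tractable $\QCSP_c$.

Several of our tools have precedents. Comparing a graph with a tree through surjections from powers is Martin's method \cite{Martin}. Lemma~\ref{lem:extend} is in the tradition of absolute retracts \cite{BFH}. Homotopy of walks in square-free graphs was exploited by Wrochna \cite{Wrochna}, and Lemma~\ref{lem:rigid} is a relative of the projectivity results in \cite{LT,CMM}. The reduction in Section~\ref{sec:thin} uses tables of polymorphisms as in \cite{BBKO}. Theorem~\ref{thm:four} adapts the bipartite encoding of Feder and Vardi \cite{FV}.

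\section{Preliminaries}

A \emph{$k$-walk} is a walk of length $k$, and a \emph{pause} is a step along a loop. We write $d$ for distance, and we often use the following observation.
\begin{equation}\label{eq:pad}
\text{If $w$ is looped and $d(u,w)+d(w,v)\le k$, then there is a $k$-walk from $u$ to $v$.}
\end{equation}
Unless stated otherwise, $H$ is connected and non-bipartite with $|H|\ge2$. Its direct powers are then connected and non-bipartite too. One of $\gamma,\gamma+1$ is odd, so $2\mu\le\gamma$. For a vertex $x$, let $\gamma(x)$ be the least $k$ such that every vertex has a $k$-walk to $x$. Every larger $k$ has the same property.

The vertices outside the trunk form trees hanging from it, so we may speak of parents and descendants. The parent of a looped vertex outside the trunk is looped. A \emph{branch at} a vertex $m$ consists of one child of $m$, its \emph{top}, together with all descendants of that child.

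The coordinates of a polymorphism may be indexed by any finite set. The \emph{minor} of $f$ under a map $\pi$ of index sets is $x\mapsto f(x\circ\pi)$. The \emph{diagonal} of $f$ is $x\mapsto f(x,\dots,x)$. The \emph{star powers} of $f$ are $f^{*1}=f$ and $f^{*(k+1)}=f(f^{*k},\dots,f^{*k})$, with disjoint variables in the inner terms. Some star power has a diagonal $e$ with $e\circ e=e$.

Sentences may contain equality, as in \cite{CMM}. On a domain with at least two elements, an equality either makes the sentence false or can be removed by substitution. We use the following known facts.
\begin{enumerate}[(F1)]
\item Suppose that, for some fixed $x$ and $p$, the tuples with at most $p$ entries different from $x$ generate each $A^m$ under $\idPol(\cA)$. Then $\QCSP_c(\cA)$ reduces in polynomial time to $\CSP_c(\cA)$ \cite[Section 4]{CMM}. A majority polymorphism gives this hypothesis with $p=2$, and puts $\QCSP_c(\cA)$ in NL \cite{Chen08,DK}.
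\item If each of two structures is a surjective homomorphic image of a power of the other, then they have the same QCSP \cite{ChenMM}.
\item If all idempotent polymorphisms act as projections on a subset with at least two elements, then $\CSP_c(\cA)$ is NP-complete \cite{BJK}.
\item Finitely many pairwise intersecting subtrees of a tree have a common point.
\end{enumerate}

\begin{lemma}\label{lem:centre}
Let $b_1,\dots,b_n$ be vertices of a tree, and let $h_1,\dots,h_n\ge0$ be integers with $h_i+h_j+d(b_i,b_j)\le\gamma$ for all $i,j$. Then there are vertices $c,c'$, equal or adjacent, and equal if $\gamma$ is even, with $h_j+d(b_j,\{c,c'\})\le r$ for all $j$.
\end{lemma}
\begin{proof}
Regard the edges as unit intervals. The balls of radius $\gamma/2-h_j$ about the $b_j$ intersect pairwise, so they share a point. If $\gamma$ is odd, take the ends of an edge containing this point, or the point itself if it is a vertex. If $\gamma$ is even, the radii are integers, so the balls share a vertex.
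\end{proof}

\begin{remark}\label{rem:trees}
In a tree, $\mu$ is the largest distance from a vertex to a loop. The definition in \cite{Martin} asks that all vertices be within distance $\mu$ of one connected set $K$ of looped vertices. Ours clearly implies this. For the converse, apply Lemma~\ref{lem:centre} to the nearest points in $K$ and the distances to $K$. Two vertices with different nearest points are at distance $h_i+h_j+d(b_i,b_j)\le\gamma$, and otherwise $h_i+h_j\le2\mu\le\gamma$.
\end{remark}

\section{The PGP-EGP gaps}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Lemma~\ref{lem:switch} and Propositions~\ref{prop:pol} and~\ref{prop:idpol} give the PGP cases. The EGP cases are obtained from Proposition~\ref{prop:thin} and Theorem~\ref{thm:thin}, applied to $H$ without and with constants.
\end{proof}

\subsection{Graphs with the PGP}

Admissibility is not needed in this subsection.

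\begin{lemma}\label{lem:switch}
If $H$ is disconnected or bipartite, then the hypothesis of (F1) holds with $p=1$.
\end{lemma}
\begin{proof}
We may assume that $|H|\ge2$. Let $x\equiv y$ mean that $x$ and $y$ lie in the same component or, if $H$ is connected, on the same side. Put $f(x,y,z,w)=z$ if $x\equiv y$, and $f(x,y,z,w)=w$ otherwise. This is an idempotent polymorphism. Fix $a\not\equiv a'$. Take as first argument the tuple with $a'$ in position $j$ and $a$ elsewhere, and as second argument the constant tuple $a$. Then $f$ replaces the $j$th entry of its third argument by the $j$th entry of its fourth. So any tuple can be built one entry at a time.
\end{proof}

The remaining polymorphisms come from an extension lemma.

\begin{lemma}\label{lem:extend}
Let $T$ be a loop-connected tree, $Y$ a graph, $S\subseteq Y$ and $g:S\to T$. Suppose that whenever $s,s'\in S$, equal or not, are joined by a $k$-walk, so are $g(s),g(s')$. Then $g$ extends to a homomorphism $Y\to T$.
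\end{lemma}
\begin{proof}
Let $K$ be the looped subtree. The \emph{height} of a vertex is its distance to $K$, and its \emph{ancestors} are the vertices on its path to $K$. Write $h_s$ for the height of $g(s)$ and $b_s$ for its ancestor in $K$. A $k$-walk from $g(s)$ to $g(s')$ that meets $K$ has $k\ge h_s+h_{s'}+d(b_s,b_{s'})$. If it avoids $K$, then $k\equiv h_s+h_{s'}\pmod 2$, and the ends have a common ancestor of height at least $(h_s+h_{s'}-k)/2$.

Put $\eta(y)=\max\bigl(0,\max_s(h_s-d(y,s))\bigr)$. If $\eta(y)>0$, send $y$ to the ancestor of $g(s)$ of height $\eta(y)$, for an $s$ attaining the maximum. Suppose that $y,y'$ have positive values $\eta,\eta'$, attained by $s,s'$, and are joined by an $\varepsilon$-walk with $\varepsilon\in\{0,1\}$. Then $s,s'$ are joined by a walk of length $h_s+h_{s'}-\eta-\eta'+\varepsilon<h_s+h_{s'}$. The corresponding walk in $T$ must avoid $K$. Hence $\eta+\eta'\equiv\varepsilon\pmod2$, so $|\eta-\eta'|=\varepsilon$, and $g(s),g(s')$ have a common ancestor of height $\min(\eta,\eta')$. The map is therefore well defined and preserves edges where $\eta>0$. It agrees with $g$, because $\eta(s)=h_s$.

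Now send the vertices $y$ with $\eta(y)=0$ into $K$, one at a time. Choose the image within distance $d(y,s)-h_s$ of $b_s$ for every $s\in S$, and within distance $d(y,y')$ of the image of every $y'$ already sent into $K$. These balls intersect pairwise, by the first paragraph and the triangle inequality, so (F4) applies. Edges between such vertices are preserved because $K$ is reflexive. If $\eta(y)=0$ and a neighbour of $y$ has $\eta=1$, attained by $s$, then $d(y,s)=h_s$. So $y$ goes to $b_s$, as required. The same holds when $y=s\in S$.
\end{proof}

In particular $T$ has a majority polymorphism, as was shown in \cite{Martin}. Indeed, any two triples that each have a repeated entry carry their repeated entries in a common position.

\begin{proposition}\label{prop:pol}
If $H$ is quasi-loop-connected, then it has the same QCSP as a loop-connected tree, and $\Pol(H)$ has the PGP.
\end{proposition}
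\begin{proof}
Build $T$ from the centre by attaching, for each vertex $z$ of $H$, a \emph{leg}: a path of length $r$ that is looped except for its last $\mu$ vertices. Attach it where the grounded walk to $z$ starts. Following these walks gives a surjective homomorphism $\pi:T\to H$. By \eqref{eq:pad}, any two vertices of $T$ are joined by a $k$-walk for all $k\ge\gamma$, and each vertex lies on a closed $(2\mu+1)$-walk.

Let $I$ be the set of all maps $T\to H$, and for $t\in T$ define $y^t\in H^I$ by $y^t(\phi)=\phi(t)$. A $k$-walk between $y^t$ and $y^{t'}$ with $t\ne t'$ has $k\ge\gamma$. An odd closed walk at $y^t$ has length at least $2\mu+1$. Lemma~\ref{lem:extend} extends $y^t\mapsto t$ to a surjective homomorphism $\sigma:H^I\to T$, and (F2) gives the first claim.

By (F1), $T^m$ has a generating set of polynomial size. Write each generator as the image under $\sigma$ of $|I|$ tuples in $H^m$. These tuples generate $H^m$, by means of the polymorphisms $\pi(f(\sigma,\dots,\sigma))$ with $f\in\Pol(T)$.
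\end{proof}

An idempotent polymorphism cannot collapse the whole graph to a tree. Instead it will act on a single long branch.

\begin{lemma}\label{lem:branch}
Let $H$ be quasi-loop-connected with $\gamma\le2\lambda<\infty$. There are a looped vertex $m$ and a branch $B$ at $m$ such that, with $\delta(x)=d(x,m)$:
\begin{enumerate}[(a)]
\item the maximum of $\delta$ on $B$ is $\gamma-r$;
\item every vertex outside $B$ is the end of a grounded $r$-walk from $m$;
\item $\gamma(x)\ge r+\delta(x)$ for all $x\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $u,u'$ not joined by a $(\gamma-1)$-walk. By \eqref{eq:pad},
\begin{equation}\label{eq:far}
d(u,w)+d(w,u')\ge\gamma\quad\text{for every looped $w$.}
\end{equation}
Let $x^*$ be a vertex at distance $\lambda$ from the trunk.

Suppose that $\gamma=2r$, and let $m$ be the centre. Then (b) holds for any branch. If $m\in H_0$, then $r\le\lambda\le d(x^*,m)\le r$, so $x^*$ lies at depth $r$ in a branch at $m$. If $m\notin H_0$, then $u$ and $u'$ are both at distance $r$ from $m$. By \eqref{eq:far} for the looped parent of $m$, one of them lies in a branch at $m$. This gives (a).

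Suppose that $\gamma=2r+1$. The centre has two vertices, since otherwise $\gamma\le2r$. As $\lambda>r$ and $x^*$ is within distance $r$ of the centre, it does not lie wholly in $H_0$. So it consists of a vertex $m$ and the top of a branch $B$ at $m$. Walks leaving $B$ pass through $m$, which gives (b). By \eqref{eq:far}, exactly one of $u,u'$ lies in $B$, and it has depth $r+1$. This gives (a).

If one of $u,u'$ lies outside $B$, then by \eqref{eq:far} it is at distance at least $r$ from $m$, and (c) follows. Otherwise $\gamma=2r$ and, again by \eqref{eq:far}, the top of $B$ is not looped. So $B$ has no loops. A walk of length $r+\delta(x)-1$ from a deepest vertex of $B$ to $x$ is too short to visit $m$, and has the wrong parity to stay in $B$. So (c) holds here too.
\end{proof}

\begin{proposition}\label{prop:idpol}
If $H$ is quasi-loop-connected and $\gamma\le2\lambda$, then the hypothesis of (F1) holds. In particular $\idPol(H)$ has the PGP.
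\end{proposition}
\begin{proof}
Loop-connected trees have a majority polymorphism, so let $\lambda<\infty$. Take $m$ and $B$ from Lemma~\ref{lem:branch}, and let $x_0$ be a deepest vertex of $B$. By (a) and (c), $\gamma(x_0)\ge\gamma$. The graph $H$ retracts onto the loop-connected tree $P=B\cup\{m\}$, by sending all other vertices to $m$. Form $T$ from $P$ by attaching at $m$ one leg for each $z\notin B$. By (b) there is a homomorphism $\pi:T\to H$ that fixes $P$ and sends the tip $\tilde z$ of this leg to $z$. For $z\in B$ put $\tilde z=z$. Every vertex of $T$ is within distance $\mu$ of a loop.

Let $Y=H^{|H|}$. Let $y^*\in Y$ list all the vertices of $H$, and write $\bar x$ for the constant tuple with entry $x$. Fix $z\in H$ and define a partial map $P\times Y\to T$ by
\[
(m,y)\mapsto m,\qquad (x,\bar x)\mapsto x,\qquad (x,\bar x_0)\mapsto x,\qquad (x_0,y^*)\mapsto\tilde z
\qquad(x\in B,\ y\in Y).
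\]
The first three rules agree with the first projection. To apply Lemma~\ref{lem:extend}, it remains to consider a $k$-walk starting at $(x_0,y^*)$.
\begin{itemize}
\item If it ends at $(m,y)$, then $k\ge\gamma-r\ge d(\tilde z,m)$.
\item If it ends at $(x,\bar x)$ or $(x,\bar x_0)$, then $k\ge\gamma(x)$; in the second case this uses $\gamma(x_0)\ge\gamma$. For $z\in B$, a $k$-walk from $z$ to $x$ in $H$ retracts to $P$. For $z\notin B$, (c) gives $k\ge d(\tilde z,m)+d(m,x)$.
\item If it is closed and $k$ is odd, then $k\ge2\mu+1$.
\end{itemize}
In each case $T$ has the required walk, so the map extends to a homomorphism $g:P\times Y\to T$.

Put $f_z(x,y)=\pi(g(x,y))$ for $x\in P$, and $f_z(x,y)=x$ for $x\notin B$. The two rules agree at $m$, so $f_z$ is an idempotent polymorphism. It satisfies $f_z(x,\bar x_0)=x$ for all $x$, and $f_z(x_0,y^*)=z$. Suppose that a tuple has $x_0$ in position $j$. Apply $f_z$ to it and to the $|H|$ tuples that equal $x_0$ outside position $j$. This changes its $j$th entry to $z$ and changes nothing else. So the tuples with at most one entry different from $x_0$ generate every power.
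\end{proof}

\subsection{Graphs with the EGP}

For an operation $f$ on $A$ and a coordinate $i$, let $\rho(f,i)$ be the set of all pairs $(x_i,f(x))$. A binary relation has a \emph{full row} if it contains some $\{a\}\times A$, and a \emph{full column} if it contains some $A\times\{b\}$. It is \emph{thin} if it has neither, and the coordinate $i$ is \emph{thin} if $\rho(f,i)$ is. Write $R;S$ for $R$ followed by $S$. On disjoint variables,
\begin{equation}\label{eq:comp}
\rho\bigl(f(g_1,\dots,g_n),(i,j)\bigr)\subseteq\rho(g_i,j);\rho(f,i),
\end{equation}
with equality when all of $g_1,\dots,g_n$ are surjective. Hence if a surjective $f$ has no thin coordinate, neither has any star power of $f$. The aim of this subsection is the following.

\begin{proposition}\label{prop:thin}
Let $H$ be admissible.
\begin{enumerate}[(i)]
\item If $H$ is not quasi-loop-connected, then every surjective polymorphism has a thin coordinate.
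\item If $H$ is not a loop-connected tree, then every idempotent polymorphism acts as a projection on $H_0$. If moreover $\gamma>2\lambda$, then it has a thin coordinate.
\end{enumerate}
\end{proposition}

\subsubsection*{Homotopy of walks}

From now on $H$ is admissible. This says exactly that two distinct vertices $u,v$ have at most one common neighbour, unless they are adjacent and both looped, in which case their common neighbours are $u$ and $v$. Call a walk \emph{tight} at an inner position if the vertex there is the only common neighbour of its predecessor and its successor. A walk is thus tight in the middle of any three distinct consecutive vertices. It is also tight in the middle of $u,v,v$ when $u$ is not looped.

Let $\hat H$ be the simple graph on $H\times\mathbb Z_2$ in which $(v,0)$ and $(v,1)$ are identified for looped $v$, and $(u,\varepsilon)$ is adjacent to $(v,\varepsilon+1)$ whenever $u\ne v$ are adjacent in $H$. The involution $\iota:(v,\varepsilon)\mapsto(v,\varepsilon+1)$ fixes exactly the looped vertices, and no vertex is adjacent to its image. A walk $v_0,\dots,v_k$ \emph{lifts} to the path through the vertices $(v_s,s)$, which stands still during pauses.

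Each deletion made in forming the trunk removes one or two leaves of $\hat H$. So $\hat H$ is a tree if $H$ is a loop-connected tree. Otherwise it deformation retracts onto $\hat H_0$, which has minimum degree at least two.

A \emph{move} changes one inner vertex of a walk, or inserts or deletes a backtrack $u,v,u$. In a closed walk considered without a base point, every position counts as inner. Walks related by moves are \emph{equivalent}. Homomorphisms preserve equivalence and, by admissibility, equivalent walks in $H$ have homotopic lifts. An even closed walk is \emph{essential} if its lift is not null-homotopic. A homomorphism into $H$ is \emph{null} if it sends no even closed walk to an essential one.

We also need an elementary fact about a connected non-bipartite graph $Y$.
\begin{itemize}
\item[(W)] Any ordered edge of $Y$ can be turned into any other by changing one end at a time. Any $k$-walk can be turned into any other by changing one vertex at a time, the ends included.
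\end{itemize}
The first statement holds because $Y\times K_2$ is connected. For the second, fold each walk onto its first edge.

\begin{lemma}\label{lem:null}
Let $Y$ be connected and non-bipartite, and let $g:Y\to H$ be null. Let $S\subseteq Y$ satisfy $g(S)=H$. Suppose that any two points of $S$ are joined by a $\gamma$-walk, and that each lies on a closed $(2\mu+1)$-walk. Then $H$ is quasi-loop-connected.
\end{lemma}
\begin{proof}
Since $g$ is null, the map $(y,\varepsilon)\mapsto(g(y),\varepsilon)$ from $Y\times K_2$ to $\hat H$ lifts to a map $\tilde g$ into the universal covering tree of $\hat H$. This map does not increase distances. By uniqueness of lifts, there is an automorphism $\theta$ of the tree, covering $\iota$, with $\tilde g(y,\varepsilon+1)=\theta\tilde g(y,\varepsilon)$. Now $\theta^2$ is a deck transformation with a fixed vertex, so it is the identity. Also $\theta$ inverts no edge, because $\iota$ does not. Hence the fixed vertices of $\theta$ form a non-empty subtree $K$, which lies over looped vertices.

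For $y\in S$, let $z=\tilde g(y,0)$ be at distance $h$ from $K$, with nearest point $b\in K$. Then $2h=d(z,\theta z)\le2\mu+1$, so $h\le\mu$. Take a second such triple $z',h',b'$. If $b\ne b'$, then both $d(z,z')$ and $d(z,\theta z')$ equal $h+h'+d(b,b')$, and one of them is at most $\gamma$. If $b=b'$, then $h+h'\le2\mu\le\gamma$. So Lemma~\ref{lem:centre} gives $c,c'\in K$ within distance $r$ of every $z$. Project the paths from $\{c,c'\}$ to the points $z$ into $H$, and pad them with initial pauses. The results are grounded $r$-walks to all the vertices of $H$.
\end{proof}

\subsubsection*{Polymorphisms that are not null}

\begin{lemma}\label{lem:slice}
Let $F$ be a polymorphism, none of whose star powers is null. Then there are a coordinate $j$ of $F^{*2}$ and a vertex $a$ such that $F^{*2}$ is constant on the tuples with $x_j=a$.
\end{lemma}
\begin{proof}
Let $G$ be a polymorphism, $i$ a coordinate and $V$ an even closed walk in $H$. Let $G_i(V)$ be the image under $G$ of the walk that follows $V$ in coordinate $i$, while the tuple of the other coordinates alternates along an edge. By (W), the choice of this edge affects $G_i(V)$ only up to equivalence.

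Fix a vertex of $H$, and finitely many even closed walks at it that generate all such walks up to backtracks. Every even closed walk in a power of $H$ is equivalent to a concatenation of walks in each of which one coordinate follows a generator or its reverse while the others alternate. To see this, move the base point to the fixed vertex in every coordinate, pad with backtracks, and slide them along each coordinate separately. So if $G$ is not null, then $G_i(W)$ is essential for some $i$ and some generator $W$. Then $G_i(WW)$ is essential too, as $\pi_1(\hat H)$ is free.

Call $V$ a \emph{double} if it is equivalent to $WW$ for some even closed walk $W$. Each $G_i$ sends doubles to doubles of the same length. Let $\ell_k$ be the least length of a double $V$ such that $(F^{*k})_u(V)$ is essential for some coordinate $u$. We have just shown that $\ell_k$ is bounded. A coordinate of $F^{*(k+2)}$ is a pair $(u,j)$, and
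\[
(F^{*(k+2)})_{(u,j)}(V)\quad\text{is equivalent to}\quad (F^{*k})_u\bigl((F^{*2})_j(V)\bigr).
\]
Hence $\ell_k\le\ell_{k+2}$, and equality holds for some $k$. Take $V$ and $(u,j)$ witnessing $\ell_{k+2}$. For every choice of the edge, $V'=(F^{*2})_j(V)$ is then a double that is equivalent to no shorter walk. In particular it has no backtrack.

Suppose that $V'$ has an unlooped vertex in position $s$. Then it is tight at $s$. Changing one end of the edge leaves alone either position $s$ or both its neighbours, so the vertex in position $s$ does not change. By (W) it is the same for all edges, and $a=V(s)$ is as required.

Suppose instead that all vertices of $V'$ are looped. A pause can be slid along $V'$ by moves, so two pauses would produce a backtrack. If there were exactly one, the lift of $V'$ would be a cyclically reduced closed path of odd length, since a segment $u,v,v,u$ would also produce a backtrack. But the lift of a double represents a square in $\pi_1(\hat H)$, whose cyclically reduced length is even. So $V'$ has no pause and is tight everywhere. It therefore does not depend on the edge, and any vertex of $V$ serves as $a$.
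\end{proof}

\begin{lemma}\label{lem:rigid}
Let $F$ be a surjective polymorphism with diagonal $e=e\circ e$, none of whose star powers is null. Let $J$ be the subgraph induced on $e(H)$. Then $J$ is not a loop-connected tree, and $F$ has a coordinate, say the first, such that $F(q,y)=q$ for all $q$ in the trunk $J_0$ and all $y$. Moreover:
\begin{itemize}
\item[$(*)$] the image under $F$ of a walk $(x_s,y_s)_{s\le k}$ with $x_0=x_k\in J_0$ is equivalent, with its ends fixed, to $(e(x_s))_{s\le k}$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $j$ and $a$ from Lemma~\ref{lem:slice}, with $j$ in the first block, say. The constant value is $e(a)$. Set the whole first block to $a$. The other blocks can produce any values, so $F(e(a),y)=e(a)$ for all $y$. Hence the set $R$ of all $q\in J$ with $F(q,\cdot)\equiv q$ is non-empty.

Statement $(*)$ holds whenever $x_0=x_k\in R$. Indeed, by (W) we may change $(y_s)$ into the walk $(x_s,\dots,x_s)$ one vertex at a time, and changes at the ends do not affect the image. If $J$ were a loop-connected tree, then $\hat J$ would be a tree and $(*)$ would make $F$ null. It remains to show that $J_0\subseteq R$.

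Let $x_0,\dots,x_k$ be a walk in $J$ that is tight at every inner position and has both ends in $R$. The identities $F(x_s,y_s)=x_s$ hold when $y_s=(x_s,\dots,x_s)$. By tightness they survive the change of any one $y_s$. By (W) they hold for all walks $(y_s)$. So every $x_s$ lies in $R$.

Suppose that $J_0\not\subseteq R$. If $R$ meets $J_0$, start with an edge of $J_0$ that leaves $R$. Otherwise start with a shortest path in $J$ from $R$ to $J_0$. Continue inside $J_0$, without pauses or backtracks, until a vertex repeats or no step is possible. If a vertex repeats, return from it to the start along the initial path. If no step is possible, then by the definition of the trunk the last vertex is looped and its predecessor is not. In that case pause once and retrace the walk. Either way we obtain a tight walk from $R$ to $R$ through a vertex outside $R$, which is a contradiction.
\end{proof}

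\begin{proof}[Proof of Proposition~\ref{prop:thin}]
We begin with an observation on the situation of Lemma~\ref{lem:rigid}. The first coordinate has no full column, because $|J_0|\ge2$. Suppose that it has a full row, so that $F(v,\cdot)$ is surjective for some $v$. Let $t$ be the largest distance in $H$ from a vertex to $J_0$, and let $\alpha$ be a shortest path from $J_0$ to $v$, starting at $q$. Every vertex $F(v,y)$ is the end of a walk from $q$ of the same length as $\alpha$. Therefore
\begin{equation}\label{eq:radius}
\alpha\text{ has length }t\ge1,\qquad\text{and}\qquad 2\mu\le\gamma\le2t .
\end{equation}

(ii) The graph $\hat H_0$ contains a cycle. After inserting pauses, this is the lift of an even closed walk. So no idempotent polymorphism is null, and Lemma~\ref{lem:rigid} applies with $J=H$. Here $t=\lambda$, so \eqref{eq:radius} excludes a full row when $\gamma>2\lambda$.

(i) Let $F$ be surjective with no thin coordinate. Passing to a star power, assume that its diagonal satisfies $e\circ e=e$. We show that $H$ is quasi-loop-connected. If some star power of $F$ is null, apply Lemma~\ref{lem:null} to it, with $S=Y$ its whole domain. Otherwise Lemma~\ref{lem:rigid} applies. The first coordinate then has a full row, and we take $v,q,\alpha,t$ as above.

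Put $p=2\mu+1\le2t+1$, and let $\sigma$ be a closed $p$-walk at $v$. Choose $z=F(v,y)$ at distance $t$ from $J_0$. Pair $\alpha$ with a $t$-walk ending at $y$, and pair $\sigma$ with a closed $p$-walk at $y$. Their images under $F$ are a $t$-walk $L$ from $q$ to $z$ and a closed $p$-walk $\Theta$ at $z$. By $(*)$, the walk $L\Theta L^{-1}$ is equivalent to a walk in $J$. So, for suitable lifts,
\[
\hat\Theta\ \simeq\ \hat L^{-1}\cdot D\cdot\iota\hat L ,
\]
where $D$ is a reduced path in $\hat J_0$ from a lift $\hat q$ of $q$ to $\iota\hat q$.

Suppose that $D$ is not trivial. Then it has length at least two. As $L$ is a shortest path from $J_0$ to $z$, the right-hand side is reduced. Its length is at least $2t+2>p$, which is impossible. So $D$ is trivial. It follows that the lift $\hat\Theta\cdot\iota\hat\Theta$ of $\Theta\Theta$ is null-homotopic. By $(*)$, the walk $e(\sigma\sigma)$ is therefore not essential.

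Let $n$ be the arity of $F$. Regard $\sigma$ as a homomorphism from the cycle $C_p$ on $\mathbb Z_p$, which is a single loop if $p=1$, with $\sigma(0)=v$. Define $g:C_p\times H^{n-1}\to H$ by $g(s,y)=F(\sigma(s),y)$. An even closed walk in $C_p$ winds around it an even number of times. So, by $(*)$, the map $g$ is null. The set $S=\{0\}\times H^{n-1}$ is mapped onto $H$. It satisfies the other hypotheses of Lemma~\ref{lem:null}, because $p\le\gamma$ when $\gamma$ is odd. Hence $H$ is quasi-loop-connected.
\end{proof}

\section{Thin coordinates: the EGP and beyond}\label{sec:thin}

In this section $\cA$ is any finite structure of finite signature, possibly with constants, and $n=|A|$. The next theorem extends the result of \cite{BBCJK} on structures whose surjective polymorphisms are essentially unary.

\begin{theorem}\label{thm:thin}
If every surjective polymorphism of $\cA$ has a thin coordinate, then $\Pol(\cA)$ has the EGP and $\QCSP(\cA)$ is Pspace-complete.
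\end{theorem}

The hypothesis forces $n\ge2$. We first make a choice of coordinates that is consistent under minors.

\begin{lemma}\label{lem:select}
Under the hypothesis of Theorem~\ref{thm:thin}, there is a partial map $\xi$, assigning to a polymorphism one of its coordinates, such that:
\begin{enumerate}[(a)]
\item $\xi$ is defined on all surjective polymorphisms;
\item if $\xi(F)=i$ and $G$ is the minor of $F$ under $\pi$, then $\xi(G)=\pi(i)$;
\item $\rho(F,\xi(F))$ has no full row.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $\alpha\subseteq A^2$ \emph{safe} if its second projection is $A$ and every surjective polymorphism $F$ has a coordinate $i$ with $\rho(F,i);\alpha$ thin. Equality is safe, and safe relations are thin. If $\alpha$ is safe and $F$ is surjective, then some $\rho(F,i);\alpha$ is safe. For otherwise choose a surjective witness $G_i$ of the failure for each $i$. By \eqref{eq:comp}, the polymorphism $F(G_1,G_2,\dots)$ would show that $\alpha$ is not safe.

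Call a relation \emph{small} if it is contained in a safe one. Say that $\alpha$ \emph{splits} if $\rho(G,1);\alpha$ and $\rho(G,2);\alpha$ are both small for some binary polymorphism $G$. Suppose that every safe relation splits. Starting from the identity and repeatedly substituting such a $G$ for a variable, we obtain by \eqref{eq:comp} an $n$-ary polymorphism $F$ with every $\rho(F,i)$ small. Index its coordinates by $b\in A$. There are no full columns, so we can choose $x_b$ with $(x_b,b)\notin\rho(F,b)$. Then $F(x)\ne b$ for every $b$, which is absurd.

So fix a safe $\alpha$ that does not split, and put $\xi(F)=i$ if $\rho(F,i);\alpha$ is small. If $G$ is the minor of $F$ under $\pi$, then $\rho(G,\pi(i))\subseteq\rho(F,i)$. This shows that $i$ is unique, since two such coordinates would give a binary minor splitting $\alpha$. It also gives (b). We proved (a) above. For (c), a full row of $\rho(F,i)$ would be one of $\rho(F,i);\alpha$.
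\end{proof}

Property (c) will let the universal player forbid one value of a variable, though not dictate a value. That is enough.

\begin{lemma}\label{lem:veto}
Fix a set $Q$ of size $N\ge2$. From a quantified Boolean formula $\Psi$ one can compute in polynomial time a sequence of variables over $Q$, some marked as \emph{contested}, and a set of non-empty constraints of arity at most three, with the following properties. The variables are set in order.
\begin{enumerate}[(a)]
\item If $\Psi$ is true, then Eve can satisfy the constraints when Adam sets the contested variables and she sets the others.
\item If $\Psi$ is false, then Adam can force a violation even when Eve sets all the variables, provided that he may forbid one value of each contested variable just before it is set.
\end{enumerate}
\end{lemma}
\begin{proof}
The play maintains a list of $N-1$ partial assignments to the variables of $\Psi$, all initially empty. At an existential quantifier, Eve extends each entry by one bit, using $N-1$ uncontested variables. At a universal quantifier, each entry is replaced by its two extensions. Then $N-1$ contested variables follow, and each deletes the entry that it names among the first $N$ of the current list. At the end, all entries must satisfy the matrix of $\Psi$. This condition is computed by a circuit of polynomial size, which we express by constraints on further uncontested variables.

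In (a), Eve follows a winning strategy for $\Psi$ in every entry. In (b), Adam tracks one entry that is consistent with his winning strategy, and always forbids its deletion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Let $g^1,\dots,g^N$ generate $A^m$. A tuple $t$ containing every element of $A$ is $f(g^1,\dots,g^N)$ for a surjective $f$. Some coordinate $i$ of $f$ has no full row, so there is a map $\beta:A\to A$ with $t_j\ne\beta(g^i_j)$ for all $j$. Counting gives
\[
N\,n^n(n-1)^m\ \ge\ n^m-n(n-1)^m ,
\]
which is the EGP.

Membership in Pspace is standard. For hardness, apply Lemma~\ref{lem:veto} with $Q=A^{n^2}$, adding trivial constraints so that every variable occurs in one. A \emph{table} on a finite set $I$ is a family of existential variables indexed by $A^I$, together with the atoms saying that it defines a polymorphism $A^I\to A$. We build a sentence as follows.
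\begin{enumerate}
\item It begins with $\forall z_1\dots z_n$.
\item For each game variable $v$, in order, it quantifies a table $F_v$ on $Q$. If $v$ is contested, this table is preceded by $\forall t_1\dots t_{n^2}$, with new variables $t_j$. We then require $F_v(u^j)=t_j$ for each $j$, where $u^j(q)=q_j$.
\item For each constraint $C$, with relation $S$ and scope $(v_1,\dots,v_k)$, it quantifies a table $F_C$ on $S\times A^n$. We require that $F_{v_l}$ be the minor of $F_C$ under $(s,g)\mapsto s_l$, for each $l$. We also require $F_C(w^j)=z_j$ for each $j$, where $w^j(s,g)=g_j$.
\end{enumerate}
The tables have bounded size, so this takes polynomial time.

Let $\Psi$ be true. The existential player reads each tuple $t\in Q$ as Adam's move in (a). She takes for $F_v$ the projection onto the value of $v$, and for $F_C$ the projection onto $(s,z)$, where $s$ is the tuple of values of the scope. All atoms hold.

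Let $\Psi$ be false. The universal player lets $z$ enumerate $A$, reads $\xi(F_v)$ as Eve's value for $v$, and follows Adam's strategy in (b). To forbid $q\in Q$, he picks an element $a$ that occurs in at least $n$ positions of $q$, and lets $t$ enumerate $A$ on $n$ such positions. The atoms in step 2 then give $\{a\}\times A\subseteq\rho(F_v,q)$, so $\xi(F_v)\ne q$. If some $\xi(F_v)$ is undefined or forbidden, he continues arbitrarily.

Suppose that all atoms hold at the end. Each $F_C$ is surjective, so $\xi(F_C)=(s,g)$ is defined, and $\xi(F_{v_l})=s_l$ for every $l$. Thus all values were defined, none was forbidden, and they satisfy every constraint. This contradicts (b).
\end{proof}

\section{Back to complexity}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
The NL cases follow from Proposition~\ref{prop:pol} and (F1), since loop-connected trees have a majority polymorphism. In the NP-complete case, Proposition~\ref{prop:idpol} and (F1) give membership, while Proposition~\ref{prop:thin}(ii) and (F3) give hardness. The remaining cases are covered by Proposition~\ref{prop:thin} and Theorem~\ref{thm:thin}.
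\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Replacing the non-empty relations of $\cA$ by their product, we may assume that there is a single non-empty relation $R\subseteq A^k$.

\emph{The graph.} The looped vertices of $H$ are $h$ and $\alpha_s(a)$, for $a\in A$ and $0\le s\le4$. The other vertices are $o$, $d_i$ and $\beta_i(t)$, for $t\in R$ and $0\le i\le k$. The edges are as follows.
\begin{itemize}
\item $h$ is adjacent to $o$, to every $\alpha_0(a)$ and to every $\beta_0(t)$.
\item $\alpha_s(a)$ is adjacent to $\alpha_{s+1}(a)$, and $d_i$ is adjacent to every $\beta_i(t)$.
\item For $i\ge1$, the vertex $\beta_i(t)$ is adjacent to $o$, $\beta_0(t)$ and $\alpha_0(t_i)$.
\end{itemize}
The graph is connected, and apart from its loops it is bipartite. For each vertex $z$, fix a $4$-walk from $z$ to some $\alpha_0(a(z))$ whose last three vertices are looped.

Forgetting the \emph{data} $a$ and $t$ maps $H$ onto a graph $M$ of \emph{types}. Order $M$ as a tree with least element $h$, by
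\[
h<o<\alpha_0<\dots<\alpha_4,\qquad o<\beta_0,\qquad h<d_0,\qquad o<d_i,\quad h<\beta_i\quad(i\ge1).
\]
The meet is a polymorphism of $M$. To check this, call an edge \emph{crossing} if exactly one of its ends is $\ge o$. The other edges are the loop at $h$, which absorbs everything, and the edges among the $\alpha_s$, which are closed under meets. Two distinct crossing edges meet in $(h,h)$, $(o,h)$, $(o,\beta_i)$ with $i\geq1$, $(\alpha_0,h)$ or $(\beta_0,h)$, up to orientation. A crossing edge and an edge among the $\alpha_s$ meet in $(o,h)$ or $(\alpha_0,h)$. Consequently a satisfiable conjunction over $M$ has a least solution, which arc consistency finds in polynomial time.

\emph{From $H$ to $\cA$.} Let $\phi$ be a sentence over $H$ with constants, and without equality. Give each universal variable the type $\alpha_4$. If there is no solution in $M$, then $\phi$ is false. It is also false if a universal variable lies on a closed walk of length $1$ or $3$ in the graph of atoms, since that variable may be set to $d_1$. Otherwise let $\tau$ be the least solution.

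Form $\phi^\flat$ over $\cA$ by replacing each variable by the data that its type under $\tau$ carries, with the same quantifier. Require data of type $\beta_i$ to lie in $R$, and include the equations between data that the edges impose. Raising a type that carries data keeps the same kind of data and the same equations. So if $\phi$ is true, then so is $\phi^\flat$: let the universal player use only the vertices $\alpha_4(a)$.

Conversely, let $\phi^\flat$ be true. For a universal variable $x$, let $C_x$ be its component in the part of the graph of atoms that has types $\alpha_s$. It contains everything within distance $4$ of $x$. All its members have the same data as $x$. As $|A|\ge2$, it contains no constant, no other universal variable and no variable quantified before $x$.

When $x$ is set to $z$, the existential player passes $a(z)$ to her strategy for $\phi^\flat$. A member of $C_x$ at distance $j$ from $x$ receives the vertex reached after $\min(j,4)$ steps of the walk fixed for $z$. Every other variable receives its type under $\tau$, with the data given by the strategy. Edges inside $C_x$ are respected, because none joins two members at the same distance $j\le1$. An edge leaving $C_x$ starts at a member of type $\alpha_0$ with $j\ge4$, and this member receives $\alpha_0(a(z))$. So $\phi$ is true.

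\emph{From $\cA$ to $H$.} Given $\psi$ over $\cA$ without equality, form $\psi^\sharp$ as follows. Replace each constant $a$ by $\alpha_0(a)$. Replace $\forall x$ by $\forall x'\exists x$, and join $x'$ to $x$ by a path of length $4$. Replace each atom $R(x_1,\dots,x_k)$ by new variables $u_0,\dots,u_k$, with $u_i$ adjacent to $d_i$ for all $i$. For $i\ge1$, make $u_i$ adjacent to $u_0$ and $x_i$, and put a loop on $x_i$. The auxiliary variables are existential and innermost. The gadget holds exactly when $x_i=\alpha_0(t_i)$ for all $i$, for some $t\in R$. When $x'=z$, the path can always end at $\alpha_0(a(z))$. When $x'=\alpha_4(a)$, it can end at no $\alpha_0(b)$ with $b\ne a$. So $\psi^\sharp$ is true if and only if $\psi$ is.

\emph{The PGP.} A set of tuples generates a power under the idempotent polymorphisms if and only if every existential conjunctive formula with constants that holds on the set holds everywhere. Both translations apply to such formulas, with the free variables in the role of the universal ones.

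Suppose that $\Gamma$ generates $H^m$, and that $\psi$ holds on $a(\Gamma)$. Then $\psi^\sharp$ holds on $\Gamma$, hence everywhere, and so $\psi$ holds everywhere. Thus $a(\Gamma)$ generates $A^m$.

Suppose that $\Gamma$ generates $A^m$. Take the tuples in $\alpha_4(\Gamma)$, together with the $m$ tuples obtained from one of them by changing an entry to $d_1$. Let $\phi$ hold on all of these. Then $\phi$ forces no free variable to equal another or a constant, and it passes both preliminary tests. Also $\phi^\flat$ holds on $\Gamma$, hence everywhere. So $\phi$ holds everywhere, and these tuples generate $H^m$.
\end{proof}

\section{Conclusion}

For admissible graphs, the growth of generating sets determines whether the QCSP is in NP or is Pspace-complete, with or without constants. Theorem~\ref{thm:four} shows that a classification with constants for girth four would be a classification for all finite structures. It says nothing about two neighbouring problems, which we leave open.

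\begin{question}
Do Theorems~\ref{thm:gap} and~\ref{thm:complexity} have analogues for all graphs without $4$-cycles, when triangles may carry loops?
\end{question}

\begin{question}
Without constants, is there a connected partially reflexive graph whose QCSP is neither in NL nor Pspace-complete, under standard complexity assumptions?
\end{question}

\end{document}
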